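\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,cite}
\usepackage[hmargin=.7in,vmargin=1.1in]{geometry}
\newcommand{\di}{\mathrm{d}}
\newcommand{\keV}{\mathrm{keV}}
\newcommand{\aeq}{a_{\mathrm{eq}}}
\newcommand{\wb}{\bar w}
\newcommand{\flux}{\mathrm{cm}^{-2}\,\mathrm{s}^{-1}}
\newcommand{\Ex}{\mathbb{E}}

\begin{document}

\title{\Large\textbf{Galactic Flux of Relativistic Bosons\\ for Arbitrary Annihilation Cross Sections}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dark matter (DM) annihilating in the Milky Way could send relativistic axions or dark photons to detectors on Earth. The known ceiling on this flux assumes a constant $\sigma v$, and velocity-dependent models have been estimated to exceed it by up to six orders of magnitude. We derive ceilings that hold for every velocity dependence. If the DM was once faster than it is in the halo, the relic abundance imposes a sum rule on the velocity integral of $\sigma v$. For any initial abundance and a broad class of momentum distributions, this gives $\langle\sigma v\rangle\lesssim 2.2\times10^{-25}\,\mathrm{cm^3\,s^{-1}}\,(m/\keV)$ in the smooth halo for the warmest DM allowed by the Lyman-$\alpha$ forest, and proportionally less for colder DM. The flux ceiling is 30 times lower than the earlier one for constant $\sigma v$. For three-body annihilation of Maxwellian relics it is $3\times10^5$ times lower. A weaker ceiling, derived for a steady halo, covers DM that was never fast.
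\end{abstract}

\section{Introduction}

The excess of electronic recoils reported by XENON1T~\cite{X1T} drew attention to the absorption of relativistic bosons in xenon detectors. XENONnT did not confirm the excess~\cite{XnT}, but relativistic particles $\psi$ from a dark sector remain a target for experiments~\cite{Cui,Dror}. It is therefore useful to know how large a flux of them the dark matter (DM) in our galaxy can supply.

Earlier work on annihilation into such invisible states is of four kinds.
{\it a)} Buch, Buen-Abad, Fan and Leung~\cite{Buch} required annihilations to have stopped by matter-radiation equality. For DM of mass $m$ with constant $\sigma v$ they found $\sigma v\lesssim7\times10^{-24}\,\mathrm{cm^3\,s^{-1}}(m/\keV)$. At $m=4$~keV this means a flux below $8\times10^9\,\flux$, or $7\times10^5\,\flux$ for three-body annihilation. They left velocity dependence open as a loophole, and estimated fluxes of $10^{12}$ and $10^{16}\,\flux$ for $\sigma\propto v^{-2}$ and $v^{-4}$.
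{\it b)} Beacom, Bell and Mack~\cite{BBM} obtained $10^{-23}\,\mathrm{cm^3\,s^{-1}}(m/\keV)$ from the late-time radiation density. They also read the value that would turn halo cusps into cores~\cite{KKT}, $3\times10^{-25}\,\mathrm{cm^3\,s^{-1}}(m/\keV)$, as an upper limit. Both numbers assign one $\langle\sigma v\rangle$ to all halos.
{\it c)} Cosmological fits constrain particular laws, such as Sommerfeld enhancement~\cite{AN,Bringmann}.
{\it d)} Studies of resonant models find that DM can be strongly depleted after kinetic decoupling, when its velocities redshift through the resonance~\cite{Bi,Duch,Belanger}.
To our knowledge, none of this work bounds the Galactic flux for an arbitrary function $\sigma(v)$.

In this article we turn the effect in {\it d)} into such a bound. A pair of DM particles that starts out fast passes through every lower relative speed as the Universe expands. Any feature of $\sigma(v)$ that is active in the halo was then also active at $z\gtrsim10^4$, at much higher density. Two things stand in the way of making this quantitative: the initial abundance could have been arbitrarily large, and annihilation distorts the momentum distribution. We deal with both through an exact inequality that involves only the surviving particles.

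We derive the bounds in Sec.~\ref{sec:bounds} and apply them to xenon detectors in Sec.~\ref{sec:xenon}. Sec.~\ref{sec:caveats} lists what they do not cover, and we conclude in Sec.~\ref{sec:concl}. The bounds are independent of the identity and couplings of $\psi$.

\section{Upper Bounds on the Flux for Arbitrary Velocity Dependence}
\label{sec:bounds}

Let a self-conjugate particle $\phi$ of mass $m$ make up a fraction $f_\phi$ of the DM. Each annihilation removes $k\geq2$ slow particles and yields $N_\psi$ bosons, which travel freely. The rate coefficient $K(\mathbf v_1,\dots,\mathbf v_k)$ is any non-negative, symmetric function of the relative velocities, normalized so that $\dot n=-\langle K\rangle n^k$ in a static gas. For $k=2$ it is $K(v)=\sigma v$. The flux at Earth is
\begin{equation}
\Phi_k=\frac{N_\psi f_\phi^k}{4\pi k\,m^k}\int\langle K\rangle_h\,\rho_{\rm dm}^k\,\di\ell\,\di\Omega ,
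\label{eq:flux}
\end{equation}
where $\langle K\rangle_h$ is the average over local halo velocities. The energy flux is $\mathcal E\leq k\,m\,\Phi_k/N_\psi$. For a direct comparison we use the all-sky integrals $J_k=\int\rho_{\rm dm}^k\di\ell\,\di\Omega$ of ref.~\cite{Buch} for the smooth halo: $J_2=1.2\times10^{23}\,\mathrm{GeV^2\,cm^{-5}}$ and $J_3=1.0\times10^{24}\,\mathrm{GeV^3\,cm^{-8}}$.

We assume that after some scale factor $a_i$ the particles are non-relativistic and are not replenished, and that $K$ does not depend explicitly on time. Except in Sec.~\ref{sec:many}, we also neglect elastic scattering after $a_i$.

\subsection{An Inequality for the Survivors}

The phase-space density $F$ obeys
\begin{equation}
\frac{DF_1}{Dt}=-F_1\int K\,F_2\cdots F_k\,\di^3v_2\cdots\di^3v_k ,\qquad F_j\equiv F(\mathbf x,\mathbf v_j,t),
\label{eq:boltz}
\end{equation}
where $D/Dt$ follows the orbits in the actual gravitational field. Particles are lost at the total rate $\mathcal R[F]=\int K F_1\cdots F_k$, integrated over $\mathbf x$ and all $k$ velocities.

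Choose any part $G\leq F$ of the population present at a final time $t_f$, containing $N_G$ particles. Trace it back along the orbits without annihilation, so that $DG/Dt=0$. We claim that
\begin{equation}
(k-1)\int_{t_i}^{t_f}\mathcal R[G]\,\di t\;\leq\;N_G .
\label{eq:master}
\end{equation}
To see this, set $\theta=G/F$ and $S=\int G\,\theta^{k-1}$. By Eq.~\eqref{eq:boltz}, $D\theta_1/Dt=\theta_1\int KF_2\cdots F_k$. The flow preserves phase-space volume, so
\begin{align}
\frac{1}{k-1}\frac{\di S}{\di t}&=\int K\,G_1\theta_1^{k-1}F_2\cdots F_k
\;\geq\;\int K\,G_1\cdots G_k\,\frac{\theta_1^k}{\theta_1\cdots\theta_k}\nonumber\\
&=\int K\,G_1\cdots G_k\,\frac{\theta_1^k+\dots+\theta_k^k}{k\,\theta_1\cdots\theta_k}\;\geq\;\mathcal R[G].
\end{align}
The first inequality drops the region where some $G_j$ vanishes. The next step uses the symmetry of $K$, and the last is the inequality of arithmetic and geometric means. Integrating in time, with $S(t_f)\leq N_G$ and $S(t_i)\geq0$, gives Eq.~\eqref{eq:master}.

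If $G$ consists of all the survivors, and these are a fraction $X$ of the initial particles, H\"older's inequality gives $S(t_i)\geq N_GX^{k-1}$. The right side of Eq.~\eqref{eq:master} can then be multiplied by $1-X^{k-1}$.

For $k=2$ and a gas in kinetic equilibrium, this is the familiar relic-density relation $1/Y_f-1/Y_i=\int\langle\sigma v\rangle s\,\di t$~\cite{GS,GG}. The proof above, which is of the relative-entropy type~\cite{MMP}, needs neither equilibrium nor homogeneity.

\subsection{Two-Body Annihilations}
\label{sec:two}

We first apply Eq.~\eqref{eq:master} to the homogeneous Universe between $a_i$ and $a_f=5\aeq$, with $a=1$ today. For the expansion rate we only need
\begin{equation}
\mathcal H(a)\equiv a^2H(a)\leq H_r\sqrt{1+a/\aeq},\qquad H_r=2.1\times10^{-20}\,\mathrm{s}^{-1},\quad \aeq=1/3400,
\label{eq:H}
\end{equation}
where $H_r=H_0\sqrt{\Omega_r}$ and $\aeq$ describe the content at $a_f$~\cite{Planck}. This inequality survives early conversion of matter into radiation. Indeed, $\di(a^4\rho)/\di a=a^3(\rho-3P)$ is at least the comoving matter density at $a_f$, provided no component has $P>\rho/3$ and the comoving matter density does not grow. Integrating backward from $a_f$ gives Eq.~\eqref{eq:H}. Extra radiation with $\Delta N_{\rm eff}=0.3$ would raise $H_r$ by only 2\%.

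The comoving velocity $\mathbf w=a\mathbf v$ of each particle is constant. The survivors at $a_f$ have comoving density
\begin{equation}
n_0=1.26\,\mathrm{cm}^{-3}\,f_\phi\,(\keV/m)
\end{equation}
and some normalized distribution $p(\mathbf w)$, with rms speed $\wb$. Let $u=|\mathbf w-\mathbf w'|$ for two independent draws from $p$, and let $\Ex$ denote the average over them. Per comoving volume, $\mathcal R[G]=n_0^2a^{-3}\,\Ex\,K(u/a)$.

For each pair we change the integration variable from $t$ to the physical relative speed $v=u/a$, so that $|\di t|/a^3=\di v/(u\mathcal H)$. Eq.~\eqref{eq:master} becomes a sum rule,
\begin{equation}
n_0\int_0^\infty K(v)\,W(v)\,\di v\leq 1-X,\qquad
W(v)=\Ex\left[\frac{\Theta(a_iv\leq u\leq a_fv)}{u\,\mathcal H(u/v)}\right],
\label{eq:sumrule}
\end{equation}
where $\Theta$ is one if its condition holds and zero otherwise. For speeds crossed during radiation domination, $W\simeq\Ex[1/u]/H_r$ is independent of $v$. Thus the relic abundance limits the area under $\sigma v$, whatever its shape.

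We now bound $W$ from below without choosing a form for $p$. Put $\delta=a_fv$ and $\lambda=u/\delta$. For $\lambda\leq1$, Eq.~\eqref{eq:H} gives
\begin{equation}
\frac{H_r}{\mathcal H(u/v)}\geq(1+5\lambda)^{-1/2}\geq e^{-8\lambda/3}\geq(1-\lambda)^3\left(1+\frac{\lambda}{3}\right).
\end{equation}
Define $\kappa_\delta(u)=(1-\lambda)^3(1+\lambda/3)/u$ for $u\leq\delta$, and zero beyond. Since $\kappa_\delta\leq1/u$,
\begin{equation}
H_rW(v)\geq\Ex\,\kappa_\delta(u)-\Ex\left[\Theta(u<a_iv)/u\right].
\label{eq:split}
\end{equation}
We show in Appendix~\ref{app:pairs} that, for every $p$,
\begin{equation}
\Ex\,\kappa_\delta(u)\geq L(v)\equiv\frac{c_0/\wb}{1+\zeta^{-1/2}+2/\zeta},\qquad
\zeta=\frac{3a_f^2v^2}{20\,\wb^2},\qquad c_0=\frac{200}{63}\left(\frac37\right)^{3/2}\simeq0.891 .
\label{eq:lemma}
\end{equation}

The second term in Eq.~\eqref{eq:split} counts pairs that were already slower than $v$ at $a_i$. By the Cauchy--Schwarz inequality, the density of $\mathbf w-\mathbf w'$ is at most $Q=\int p^2\,\di^3w$, so this term is at most $2\pi Qa_i^2v^2$. We need only speeds below $v_{\max}=1500$~km/s, about twice the escape speed from the inner Galaxy. Because $v^2/L(v)$ increases with $v$, all such speeds satisfy
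\begin{equation}
W(v)\geq\frac{(1-\eta)L(v)}{H_r},\qquad
\eta\equiv\frac{2\pi Qa_i^2v_{\max}^2}{L(v_{\max})}\simeq7.1\,(Q\wb^3)\left(\frac{v_{\max}}{v_i}\right)^2 .
\label{eq:eta}
\end{equation}
Here $v_i=\wb/a_i$ is the rms speed of the survivors at $a_i$, and the numerical form holds for $\wb\ll a_fv_{\max}$.

The condition $\eta<1$ is what we mean by DM that was \emph{once fast}. A Maxwellian has $Q\wb^3=0.12$. Any distribution with $Q\wb^3\leq1$ and $v_i\geq0.1c$ has $\eta<0.02$. This is the typical situation for relics that move freely after semi-relativistic freeze-out or freeze-in.

Simulated halos have nearly Maxwellian relative speeds~\cite{Board}. We take
\begin{equation}
P(v)=\frac{v^2e^{-v^2/4s_h^2}}{2\sqrt\pi\,s_h^3},
\end{equation}
with one-dimensional dispersion $s_h$ and with the tail above $v_{\max}$ removed. The sum rule implies $\langle\sigma v\rangle_h=\int KP\,\di v\leq(1-X)\,n_0^{-1}\sup(P/W)$. By Eqs.~\eqref{eq:lemma} and \eqref{eq:eta}, only three maxima are needed:
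\begin{equation}
\max P=\frac{0.415}{s_h},\qquad\max\frac Pv=\frac{0.242}{s_h^2},\qquad\max\frac P{v^2}=\frac{0.282}{s_h^3}.
\end{equation}
Inserting them gives our main result,
\begin{equation}
\boxed{\;\langle\sigma v\rangle_h\leq\frac{1-X}{1-\eta}\;\frac{H_r}{n_0}\;\frac{\wb}{s_h}\left(0.47+0.71\,\epsilon+4.3\,\epsilon^2\right),\qquad\epsilon=\frac{\wb}{5\aeq s_h},\;}
\label{eq:main}
\end{equation}
for every function $\sigma(v)$. It also holds for any mixture of Maxwellians with dispersions at least $s_h$, and other halo models can be treated by inserting their own three maxima.

Structure formation limits $\wb$. The Lyman-$\alpha$ forest requires a thermal warm relic to have $m_{\rm wdm}>5.7$~keV at 95\% C.L.~\cite{Irsic}. Such a relic has present temperature $T=T_\nu(94\,\mathrm{eV}\,\Omega_{\rm dm}h^2/m_{\rm wdm})^{1/3}$ and rms momentum $3.6\,T$, so $\wb<4.0$~m/s. This limit carries over to standard non-thermal distributions at equal rms speed~\cite{Ballesteros}. With $s_h=150$~km/s it gives $\epsilon<0.02$. Taking $\eta\leq0.02$ and allowing arbitrarily strong depletion, $X\to0$, we find
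\begin{align}
\langle\sigma v\rangle_h&\lesssim2.2\times10^{-25}\,\frac{\mathrm{cm}^3}{\mathrm s}\;f_\phi^{-1}\left(\frac{m}{\keV}\right)\left(\frac{\wb}{4\,\mathrm{m/s}}\right)\left(\frac{150\,\mathrm{km/s}}{s_h}\right),\label{eq:sv}\\
\Phi_2&\lesssim2.6\times10^{8}\,\flux\;N_\psi f_\phi\left(\frac{4\,\keV}{m}\right)\left(\frac{\wb}{4\,\mathrm{m/s}}\right)\left(\frac{150\,\mathrm{km/s}}{s_h}\right).\label{eq:phi2}
\end{align}
Even for the warmest allowed DM, Eq.~\eqref{eq:sv} is 30 times below the constant-$\sigma v$ limit of ref.~\cite{Buch} and 45 times below the radiation limit of ref.~\cite{BBM}. It is also below the core-forming value, without using the inner profile of any halo. The large fluxes estimated in ref.~\cite{Buch} assumed $v\sim0.1c$ at $z\approx3000$. That corresponds to $\wb\sim10$~km/s, far too hot for the bulk of the DM.

The coefficient in Eq.~\eqref{eq:main} is close to the best possible. To first order in $K$, the sum rule is an equality. Take a weak, narrow resonance at $v=2s_h$, the standard expansion history, and Maxwellian survivors, for which $\Ex[1/u]=0.98/\wb$. For small $\epsilon$ and $\eta$ this gives $\langle\sigma v\rangle_h\simeq0.42\,(1-X)H_r\wb/(n_0s_h)$. The constant $0.47$ therefore cannot be lowered below $0.42$.

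\subsection{Many-Body Annihilations and Kinetic Equilibrium}
\label{sec:many}

For general $k$ we specialize to Maxwellian relics with dispersion $s(a)$. We allow $s$ to decrease in any way that is no faster than $1/a$. This includes free streaming, $s\propto a^{-1}$, and coupling to a radiation bath, $s\propto a^{-1/2}$. With $d=3(k-1)$,
\begin{equation}
(k-1)\,n_0^{k-1}\int_{a_i}^{a_f}\frac{\langle K\rangle_{s(a)}}{a^{d-2}\,\mathcal H(a)}\,\di\ln a\leq1 .
\label{eq:kbody0}
\end{equation}
For collisionless particles this is Eq.~\eqref{eq:master}. In kinetic equilibrium it follows by integrating the equation for the comoving density, $\di(n_c^{1-k})/\di t=(k-1)\langle K\rangle_s/a^{d}$. In this subsection we choose $a_f=10^{-4}$, so that $\mathcal H\leq\mathcal H_f=1.16\,H_r$.

Write $s_i=s(a_i)$, $s_f=s(a_f)$ and $s_0=a_fs_f=\wb/\sqrt3$. Our assumption on $s(a)$ gives $1/a\geq s/s_0$ and $\di\ln a\geq|\di\ln s|$. In orthonormal relative coordinates $\boldsymbol\xi\in\mathbb R^d$, the Maxwellian weight is $(2\pi s^2)^{-d/2}e^{-\xi^2/2s^2}$. The integral over $s$ is then elementary, and Eq.~\eqref{eq:kbody0} implies
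\begin{equation}
\int\frac{\di^d\xi}{(2\pi)^{d/2}}\,K(\boldsymbol\xi)\,\frac{e^{-\xi^2/2s_i^2}-e^{-\xi^2/2s_f^2}}{\xi^2}\leq\frac{\mathcal H_f\,s_0^{d-2}}{(k-1)\,n_0^{k-1}} .
\label{eq:ksum}
\end{equation}

Let $y=\xi^2/2s_h^2$, $\alpha=s_h^2/s_i^2$ and $\beta=s_h^2/s_f^2$, and suppose that $\alpha<1$. The halo weight divided by the weight in Eq.~\eqref{eq:ksum} is
\begin{equation}
s_h^{2-d}\,\frac{2y\,e^{-(1-\alpha)y}}{1-e^{-(\beta-\alpha)y}}\leq2s_h^{2-d}\left[\frac1{e(1-\alpha)}+\frac1{\beta-\alpha}\right],
\end{equation}
where we used $1/(1-e^{-x})\leq1+1/x$. Hence, for every $K$,
\begin{equation}
\langle K\rangle_h\leq\frac{2\mathcal H_f}{(k-1)\,n_0^{k-1}}\left(\frac{s_0}{s_h}\right)^{3k-5}\left[\frac1{e(1-\alpha)}+\frac1{\beta-\alpha}\right].
\label{eq:kbody}
\end{equation}

For our benchmark speeds $s_0/s_h=1.54\times10^{-5}$ and $\beta=42$, and we take $\alpha\ll1$. At $k=2$ we recover Eq.~\eqref{eq:sv} with $2.3$ in place of $2.2$, so the bound persists in kinetic equilibrium. At $k=3$ we find $\langle K\rangle_h\lesssim3.4\times10^{-40}\,\mathrm{cm^6\,s^{-1}}f_\phi^{-2}(m/\keV)^2$ at the benchmark, and
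\begin{equation}
\Phi_3\lesssim2.3\,\flux\;N_\psi f_\phi\left(\frac{4\,\keV}{m}\right)\left(\frac{\wb}{4\,\mathrm{m/s}}\right)^4\left(\frac{150\,\mathrm{km/s}}{s_h}\right)^4 .
\label{eq:phi3}
\end{equation}
This is $3\times10^5$ times below the constant-coefficient ceiling of ref.~\cite{Buch}.

\subsection{DM of Arbitrary Origin}
\label{sec:halo}

DM that is born nearly at rest never samples halo speeds in the early Universe, and a subdominant hot component escapes the Lyman-$\alpha$ limit. For such cases we apply Eq.~\eqref{eq:master} to the halo itself.

We idealize the halo as steady: its potential has been static for a time $T$, and its present distribution depends only on integrals of motion. Then $G=F(\text{today})$ is constant in time, and Eq.~\eqref{eq:master} gives $(k-1)T\,\mathcal R\leq N_G$. A halo of mass $M$ therefore has an annihilation luminosity of at most $f_\phi M/[(k-1)T]$, however dense it was initially. This extends the saturation argument of ref.~\cite{KKT} to every $K$.

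Suppose also that the emissivity is spherical and does not increase with radius. This holds for any $K\geq0$ if $F$ is a decreasing function of energy in a spherical potential, because $F$ then falls with radius at each fixed velocity. The geometric estimate in Appendix~\ref{app:geom} gives
\begin{equation}
\mathcal E\leq\frac{1.62\,f_\phi M}{4\pi r_\odot^2\,(k-1)\,T}.
\label{eq:haloE}
\end{equation}
For $k=2$ and $r_\odot=8.2$~kpc,
\begin{equation}
\Phi_2\lesssim1.1\times10^{11}\,\flux\;N_\psi f_\phi\left(\frac{4\,\keV}{m}\right)\left(\frac{M}{10^{12}M_\odot}\right)\left(\frac{8\,\mathrm{Gyr}}{T}\right).
\label{eq:halo}
\end{equation}
This is much weaker than Eq.~\eqref{eq:phi2}, but it uses no cosmological input. It lies below both of the velocity-enhanced estimates of ref.~\cite{Buch}.

\section{Implications for Xenon Detectors}
\label{sec:xenon}

The corresponding bounds on the energy flux do not depend on $m$ or $N_\psi$. For $f_\phi=1$ and our benchmarks, Eq.~\eqref{eq:phi2} gives $\mathcal E\lesssim2.1\times10^9\,\keV\,\flux$, and Eq.~\eqref{eq:haloE} gives $\mathcal E\lesssim9\times10^{11}\,\keV\,\flux$.

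\subsection{Axions}

A light axion of energy $E$ is absorbed with cross section $\sigma_{\rm pe}(E)\,g_{ae}^2E^2/(8\pi\alpha_{\rm em}m_e^2)$, where $\sigma_{\rm pe}$ is the photoelectric cross section~\cite{Pospelov,Derevianko}. In xenon, $E\sigma_{\rm pe}\lesssim10^4\,\keV\,\mathrm{cm^2/g}$ between 1 and 100~keV~\cite{XCOM}. Red giants require $g_{ae}<1.3\times10^{-13}$~\cite{Capozzi}. For any spectrum in this energy range, the absorption rate is therefore
\begin{equation}
\Gamma\lesssim\frac{2.3\times10^{-4}}{\text{tonne-year}}\left(\frac{\mathcal E}{2.1\times10^9\,\keV\,\flux}\right)\left(\frac{g_{ae}}{1.3\times10^{-13}}\right)^2 .
\end{equation}
For DM that was once fast, the smooth halo yields less than one event in 1000 tonne-years. For DM of arbitrary origin the ceiling is 0.1 events per tonne-year. By comparison, the XENON1T excess was about 50 events in 0.65 tonne-years.

\subsection{Dark Photon}

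For a Stueckelberg dark photon with the largest allowed kinetic mixing, ref.~\cite{Buch} found at most about 0.1 events at XENON1T for a flux of $10^{10}\,\flux$ near 2~keV. The count is linear in the flux. Our two ceilings at 2~keV are $1\times10^9$ and $4.5\times10^{11}\,\flux$, which give at most about 0.01 and 5 events. Within our assumptions, no velocity dependence could have produced the excess with either boson.

\section{Caveats to our bounds}
\label{sec:caveats}

The gain over ref.~\cite{Buch} in Eqs.~\eqref{eq:phi2} and \eqref{eq:phi3} comes from two added inputs: the DM is cold today, and its survivors were once fast. The second fails for misalignment production. It also fails if the abundance is set only after the DM has cooled below halo speeds, or if annihilation has wiped out all the fast pairs. In those cases only Sec.~\ref{sec:halo} applies, and its steady halo is an idealization.

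The rms speed can misrepresent the Lyman-$\alpha$ limit for distributions with several peaks~\cite{Dienes}. One can then choose $G$ to be the cold component alone. Eq.~\eqref{eq:main} holds with $n_0$, $\wb$ and $\eta$ evaluated for that component, and with $1-X$ replaced by one.

We have not treated late replenishment of $\phi$, or a cross section that changes with time, as in a phase transition~\cite{Huang}. Nor have we treated scattering that is significant but too slow to maintain equilibrium, or cooling faster than $1/a$.

Like those of ref.~\cite{Buch}, our flux numbers refer to the smooth halo. Eq.~\eqref{eq:main} applies to a subhalo as well, but it is weaker there because $s_h$ is smaller. If $\sigma v$ is large at low speeds, substructure and extragalactic halos can dominate the flux and must be added separately. Finally, we do not improve the bounds on DM decays.

\section{Conclusion and Outlook}
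\label{sec:concl}

We have bounded the Galactic flux of relativistic bosons from DM annihilation for every velocity dependence of the cross section. For DM that was once fast, the freedom to choose $\sigma(v)$ does not reopen the parameter space. The ceiling is 30 times lower than the one previously derived for constant $\sigma v$, it falls linearly with the free-streaming speed, and the coefficient of the underlying inequality is within about 12\% of optimal.

The sum rule makes no reference to the final state or to the keV scale. It applies equally to boosted DM and to resonant models of Galactic gamma-ray or neutrino signals. Any improvement in the limits on warm DM will tighten it directly.

\appendix

\section{Calculation of the pair average}
\label{app:pairs}

Here we prove Eq.~\eqref{eq:lemma}, using a truncated form of the Fefferman--de la Llave decomposition of the Coulomb kernel~\cite{FdlL}. Two balls of radius $R$ whose centers are a distance $u\leq2R$ apart overlap in the volume
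\begin{equation}
V_R(u)=\frac{4\pi R^3}{3}\left(1-\frac{3u}{4R}+\frac{u^3}{16R^3}\right),
\end{equation}
and $V_R=0$ for $u>2R$. For $u\leq\delta$, direct integration gives
\begin{equation}
\frac1\pi\int_0^{\delta/2}\frac{V_R(u)}{R^5}\,\di R=\frac1u-\frac{8}{3\delta}+\frac{2u}{\delta^2}-\frac{u^3}{3\delta^4}=\kappa_\delta(u).
\label{eq:decomp}
\end{equation}
For $u>\delta$ both the integral and $\kappa_\delta$ vanish.

Let $p_R$ be the convolution of $p$ with the uniform probability density on a ball of radius $R$. Its second moment is $\wb^2+3R^2/5$, and
\begin{equation}
\Ex\,V_R(u)=\left(\frac{4\pi R^3}{3}\right)^2\int p_R^2\,\di^3w .
\label{eq:overlap}
\end{equation}
Now let $q$ be any probability density with second moment $\mu^2$. For $b>\mu$, the Cauchy--Schwarz inequality gives
\begin{equation}
b^2-\mu^2\leq\int_{w<b}q\,(b^2-w^2)\,\di^3w\leq\left(\frac{32\pi b^7}{105}\int q^2\,\di^3w\right)^{1/2}.
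\end{equation}
Choosing $b^2=7\mu^2/3$ yields the standard bound $\int q^2\geq c_1/\mu^3$, with $c_1=\frac{15}{14\pi}(3/7)^{3/2}$. We apply it to $p_R$ and insert the result into Eqs.~\eqref{eq:decomp} and \eqref{eq:overlap}:
\begin{equation}
\Ex\,\kappa_\delta(u)\geq\frac{16\pi c_1}{9}\int_0^{\delta/2}\frac{R\,\di R}{(\wb^2+3R^2/5)^{3/2}}=\frac{c_0}{\wb}\left(1-\frac1{\sqrt{1+\zeta}}\right),
\end{equation}
where $c_0=80\pi c_1/27$ and $\zeta=3\delta^2/(20\wb^2)$. The reciprocal of the last factor is $(1+\zeta+\sqrt{1+\zeta})/\zeta$. Since $\sqrt{1+\zeta}\leq1+\sqrt\zeta$, this is at most $1+\zeta^{-1/2}+2/\zeta$, which proves Eq.~\eqref{eq:lemma}.

\section{Calculation of the geometric factor}
\label{app:geom}

A spherical emissivity that does not increase with radius is a positive superposition of uniform balls centered on the Galaxy. It is therefore enough to maximize the flux per unit luminosity over such balls. The averages of $r_\odot^2/|\mathbf x-\mathbf x_\odot|^2$ over a shell and over a ball of radius $y\,r_\odot$ are
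\begin{equation}
B(y)=\frac1{2y}\ln\left|\frac{y+1}{y-1}\right|,\qquad
A(y)=\frac3{y^3}\left[\frac y2+\frac{y^2-1}{4}\ln\left|\frac{y+1}{y-1}\right|\right].
\end{equation}
The function $B$ rises for $y<1$ and falls for $y>1$. Hence $A$ has a single maximum, at the point $y>1$ where $A=B$. This condition reads $(3-y^2)\ln[(y+1)/(y-1)]=6y$, and its root lies between $1.06$ and $1.07$. At that point $A=3/(3-y^2)<1.62$, which is the factor in Eq.~\eqref{eq:haloE}.

\end{document}
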